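\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\T}{\mathcal{T}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\rd}{\overrightarrow{d}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\lag}{\mathrm{lag}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\PSPACE}{\textsf{PSPACE}}
\newcommand{\EXPSPACE}{\textsf{EXPSPACE}}
\newcommand{\NEXP}{\textsf{NEXP}}
\newcommand{\coNEXP}{\textsf{coNEXP}}

\title{The Complexity of the Edit Distance of Finite-Valued Transducers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
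A transducer is \emph{finite-valued} if the number of outputs it produces on an input word is bounded. Mathew and Sunny showed that the edit distance between two such transducers is computable. Their procedure takes triply exponential space for transducers given as unions of unambiguous ones, and their lower bound is \PSPACE-hardness. We determine the complexity of the problem. Deciding whether the distance is finite is \PSPACE-complete for arbitrary finite-valued transducers, and the largest finite distance between $n$-state transducers of polynomial size is $2^{\Theta(n)}$. Deciding whether the distance is at most $k$ is \EXPSPACE-complete. If a bound on the number of outputs is given in unary, as it is for unions of unambiguous transducers, this problem is \coNEXP-complete for binary $k$ and \PSPACE-complete for unary $k$.
\end{abstract}

\section{Introduction}

Finite state transducers are automata that write an output word while they read their input. They define the rational relations and are a standard model of string processing in verification and in computational linguistics. Nondeterminism makes them hard to compare: already their equivalence is undecidable~\cite{FR68}.

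A transducer is \emph{$v$-valued} if no input has more than $v$ outputs, and \emph{finite-valued} if it is $v$-valued for some $v$. This restriction can be tested in polynomial time~\cite{Weber90}. It makes equivalence decidable~\cite{CK86}, in doubly exponential time~\cite{Weber93}, and it allows a transducer to be decomposed into finitely many unambiguous ones~\cite{Weber93,Weber96,SdS08}.

Edit distance refines equivalence. Two transducers are at distance at most $k$ if, on every input, each output of either one is within $k$ edits of some output of the other. Aiswarya, Manuel and Sunny~\cite{AMS24} introduced this distance for functional transducers and proved it computable. Mathew and Sunny~\cite{MS26} extended computability to finite-valued transducers. They assume that a decomposition into unambiguous transducers is given, obtain a $3$-\EXPSPACE\ procedure, observe \PSPACE-hardness, and ask for a more efficient algorithm. Tight bounds are known for the Hamming distance in a setting where \emph{all} pairs of outputs are compared~\cite{DHJV26}. In that setting there is no closest output to be chosen.

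What, then, is the complexity of the edit distance of finite-valued transducers? Table~\ref{tab} gives the answer for the three edit distances treated in~\cite{MS26}. Its first row covers the input format of that paper. In the second row neither a decomposition nor a bound on the valuedness is supplied. We also show that a finite distance is at most exponential in the number of states, which is optimal. As a result, the exact distance of arbitrary finite-valued transducers is computable in exponential space.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
\hline
Transducers & distance $<\infty$ & $\le k$, $k$ unary & $\le k$, $k$ binary\\
\hline
$v$-valued, $v$ in unary & \PSPACE & \PSPACE & \coNEXP\\
finite-valued & \PSPACE & \EXPSPACE & \EXPSPACE\\
\hline
\end{tabular}
\caption{Each problem is complete for the class shown.}
\label{tab}
\end{table}

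Our algorithms never build a decomposition. For finiteness, we show that inside a strongly connected component of a suitable subset construction, two runs from the same state have outputs at bounded distance. All runs that can be driven far from the other transducer can then be driven far by a single loop, and finiteness becomes a reachability question on sets of states. For a threshold $k$, we show that a distance above $k$ is certified by $O(k^3)$ letters, and that these certificates survive when the input is shortened. The shortened input has length polynomial in $k$ for fixed transducers, which matters when $k$ is in binary.

Several ingredients have precedents. The reduction to a one-sided distance and the analysis along components follow~\cite{MS26}. Our test for a single pair of runs is a small-space form of the conjugacy criterion of~\cite{AMS24,AMS24b}, and parallels the Hamming case in~\cite{DHJV26}. Removing states by pumping resembles stabilisation for distance automata~\cite{Leung91}. The certificates come from the diagonal method for edit distance~\cite{Ukkonen85,LV88}, and guessing positions of mismatches goes back to~\cite{GI83}. Discarding runs that stay close to another run is the lag separation of~\cite{SdS08}; we combine it with an argument in the style of representative families~\cite{Monien85}. The Steinitz lemma is used as in integer programming~\cite{EW20}.

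\section{Preliminaries}

\paragraph{Words and graphs.}
We write $x[i]$ for the $i$-th letter of a word $x$, and $x[1..i]$ for its prefix of length $i$. An \emph{$m$-track graph} is a finite directed multigraph with initial and final vertices, whose edges are labelled by $m$-tuples of words. On each track a path \emph{emits} the concatenation of its labels. A path is \emph{accepting} if it leads from an initial to a final vertex, and a \emph{loop} at $q$ is a path from $q$ to $q$. \emph{Component} means strongly connected component. The size of a graph counts its vertices, its edges and the letters in its labels. By subdividing edges we can ensure that each edge emits at most one letter in total; a graph of size $N$ then has at most $N$ vertices.

\paragraph{Finite state transducers.}
As in~\cite{MS26}, transducers are real-time: each transition reads one letter and writes a word. Outputs attached to final states can be moved to transitions reading an end marker, so we omit them. Transducers are assumed trim. A run is \emph{initial} if it starts in an initial state, $\out(\rho)$ is the output of a run $\rho$, and $\T(w)$ is the set of outputs of the accepting runs of $\T$ on $w$. A transducer is \emph{sequential} if its underlying automaton is deterministic, and \emph{multi-sequential} if it is a union of sequential transducers. The size $|\T|$ includes the lengths of the outputs. The only structural result on finite-valued transducers that we import is the following.

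\begin{proposition}[Weber~\cite{Weber90}]\label{prop:weber}
A finite-valued transducer $\Sc$ is $v$-valued for some $v\le 2^{\poly(|\Sc|)}$.
\end{proposition}

\paragraph{Distances between words and transducers.}
Throughout, $d$ is one of three metrics: $d_{lcs}$ (insertions and deletions), the Levenshtein distance $d_l$ (also substitutions), or the Damerau--Levenshtein distance $d_{dl}$ (also swaps of adjacent letters). Each is computable in polynomial time on words~\cite{LW75}.

\begin{definition}
The \emph{relative distance} from $\T$ to $\Sc$ is
\[
\rd(\T,\Sc)=\sup_{w}\ \sup_{y\in\T(w)}\ \inf_{z\in\Sc(w)} d(y,z),
\]
where $\sup\emptyset=0$ and $\inf\emptyset=\infty$. The \emph{distance} is $d(\T,\Sc)=\max\{\rd(\T,\Sc),\rd(\Sc,\T)\}$.
\end{definition}

This is the distance of~\cite{MS26}; in particular, it is infinite when the domains differ.

\begin{proposition}\label{prop:edit}
The following hold for all words, and for all letters $a,b$.
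\begin{enumerate}
\item[(a)] $\bigl||x|-|y|\bigr|\le d(x,y)\le |x|+|y|$ and $d(xx',yy')\le d(x,y)+d(x',y')$.
\item[(b)] $d(x,y)\le d(xa,yb)$ and $d(x,y)\le d(ax,by)$. Hence $d(uxw,uyw)=d(x,y)$.
\item[(c)] $d(x_2,y_2)\le d(x_1x_2x_3,y_1y_2y_3)+d(x_1,y_1)+d(x_3,y_3)$.
\item[(d)] If $d(x,y)\le k$, an optimal edit sequence touches at most $2k$ letters of each word. An untouched letter $x[i]$ becomes some $y[j]$ with $|i-j|\le k$. If both words are cut just after corresponding untouched letters, then $d(x,y)$ is the sum of the distances between corresponding pieces.
\end{enumerate}
\end{proposition}

\begin{proof}
Item (a) is immediate. Follow each letter through an edit sequence as a token, which keeps its identity under substitutions and swaps. Item (d) holds because an edit touches at most two tokens, moves any token by at most one position, and never takes a token across an untouched one.

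For (b), erasing a token from all intermediate words leaves an edit sequence without the edits that involve this token. In an optimal sequence from $xa$ to $yb$, let $\alpha$ be the last token of $xa$ and $\beta$ the last token of $yb$. If $\alpha=\beta$, erase it. If $\alpha$ is deleted, erasing it saves an edit, which we spend on deleting the final $b$. The case where $\beta$ is inserted is symmetric. Otherwise $\beta$ starts to the left of $\alpha$ and ends to its right, so some edit swaps them. Erase $\alpha$ before that swap and $\beta$ after it; the swap becomes a substitution or disappears. In each case we transform $x$ into $y$ at no greater cost. The second inequality is symmetric.

For (c), use $d(x_2,y_2)=d(x_1x_2x_3,x_1y_2x_3)$ and the triangle inequality through $y_1y_2y_3$.
\end{proof}

\section{Computing distance of finite-valued transducers}

In this section we derive the main theorem from three results, which are proved in the next three sections. The two upper bounds concern the relative distance and put no restriction on the first transducer. From now on $M=|\T|+|\Sc|$, the transducer $\Sc$ has $n$ states, and $\ell\ge1$ bounds the length of the output of any transition.

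\begin{theorem}\label{th:fin}
For an arbitrary transducer $\T$ and a finite-valued transducer $\Sc$, it is decidable in polynomial space whether $\rd(\T,\Sc)$ is finite. If it is, then $\rd(\T,\Sc)\le\poly(M)\,2^{O(n)}$.
\end{theorem}

\begin{theorem}\label{th:thr}
For an arbitrary transducer $\T$ and a $v$-valued transducer $\Sc$, whether $\rd(\T,\Sc)>k$ can be decided in nondeterministic time $2^{\poly(M,v,\log(k+2))}$, and also in deterministic space $\poly(M,v,k)$.
\end{theorem}

\begin{theorem}\label{th:low}
For $2$-valued multi-sequential transducers:
\begin{enumerate}
\item deciding $d(\T,\Sc)<\infty$ and deciding $d(\T,\Sc)=0$ are \PSPACE-hard;
\item the distance $2^n-1$ is attained with $O(n)$ states and size $\poly(n)$;
\item deciding $d(\T,\Sc)\le k$, with $k$ in binary, is \coNEXP-hard.
\end{enumerate}
For arbitrary finite-valued transducers, deciding $d(\T,\Sc)\le k$ is \EXPSPACE-hard, even if $k=0$.
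\end{theorem}

When $v$ is part of the input, the transducers are promised to be $v$-valued. A union of $v$ unambiguous transducers satisfies the promise automatically.

\begin{theorem}[Main theorem]\label{th:main}
For each $d\in\{d_{lcs},d_l,d_{dl}\}$, the problems in Table~\ref{tab} are complete for the classes shown. The distance between two finite-valued transducers is computable in exponential space. For $v$-valued transducers with $v$ in unary, it is computable in polynomial time with an \NEXP\ oracle.
\end{theorem}

\begin{proof}
Apply Theorems~\ref{th:fin} and~\ref{th:thr} in both directions. For the second row of the table, take $v$ from Proposition~\ref{prop:weber}. Hardness is Theorem~\ref{th:low}. To compute the distance, first test finiteness. A finite distance has polynomially many bits by Theorem~\ref{th:fin}, so binary search finds it with polynomially many threshold tests.
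\end{proof}

\section{Deciding finiteness of relative distance}

We prove Theorem~\ref{th:fin} in three steps. We first treat two outputs produced along a single path. We then show that the runs of $\Sc$ cannot diverge inside a component of a subset construction. Finally we use this to discard the runs that can be made far from $\T$.

\subsection{Graphs with two tracks}

The \emph{cost} of a path in a $2$-track graph is the distance between the two words it emits.

\begin{lemma}\label{lem:two}
For a $2$-track graph of size $N$, it is decidable in space $O(\log^2N)$ whether the costs of the accepting paths are bounded. If they are, they are at most $10N^2$.
\end{lemma}

\begin{proof}
Trim and subdivide the graph, and fix a vertex $q$. A loop at $q$ emitting $(x,y)$ is \emph{balanced} if $|x|=|y|$. It \emph{violates} $s\in\mathbb Z$ if $x[i]\ne y[i+s]$ for some $i$ for which both positions exist. Consider the condition
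\begin{equation}
\text{all loops at $q$ are balanced, and some $s$ with $|s|\le4N$ is violated by none.}\tag{$*$}
\end{equation}
Under $(*)$ each loop at $q$ costs at most $2|s|\le 8N$. We show that, conversely, $(*)$ holds if the costs of the loops at $q$ are bounded, say by $K$.

All loops are balanced, by pumping. Suppose that each $s\in[-K,K]$ is violated by a loop. The concatenation of these loops emits a pair $(x,y)$ violating all these $s$. An edit damages at most two of the copies of $x$ in $x^{2K+1}$. So one copy reappears intact in $y^{2K+1}$, displaced by some $s\in[-K,K]$, which contradicts the violation of $s$. Hence some $s$ is violated by no loop. It remains to make $s$ small.

Call a loop at $q$ \emph{short} if it has at most $2N$ edges. Suppose that two short loops $\lambda_1,\lambda_2$ emit non-commuting words on the first track. Compare $\lambda_1\lambda_2$ and $\lambda_2\lambda_1$, both surrounded by the same high power of $\lambda_1\lambda_2$. On each track the two results agree outside a common window of at most $4N$ positions. The first tracks differ at a position $i$ of the window, so the second tracks differ at $i+s$. Thus $|s|<4N$.

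Otherwise the first tracks of all short loops are powers of one word $p$ with $|p|\le2N$. For each vertex $r$ in the component of $q$, fix shortest paths $\alpha_r$ from $q$ to $r$ and $\beta_r$ from $r$ to $q$. Write $x(\cdot)$ for the word on the first track. A loop $e_1\cdots e_t$ through $r_0=q,r_1,\dots,r_t=q$ satisfies, in the free group,
\begin{equation}\label{eq:short}
x(e_1\cdots e_t)=\prod_{j=1}^t x(\alpha_{r_{j-1}}e_j\beta_{r_j})\,x(\alpha_{r_j}\beta_{r_j})^{-1}.
\end{equation}
So the first track of every loop is a power of $p$. If $p$ is empty, take $s=0$. If not, high powers of a loop show that its second track satisfies $y[j]=p[j-s]$ for all $j$, with indices of $p$ taken modulo $|p|$. We may therefore reduce $s$ modulo $|p|$. This proves $(*)$.

If the accepting paths have bounded cost, so do the loops at every vertex, by Proposition~\ref{prop:edit}(c). Conversely, let $(*)$ hold at every vertex. An accepting path consists of at most $N$ pieces inside components, joined by single edges. Each piece extends to a loop by fewer than $N$ edges, so it costs at most $9N$. The total is at most $10N^2$.

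Finally we test $(*)$. By~\eqref{eq:short} and its analogue for the second track, it suffices to test balance on short loops. If all loops are balanced, the lengths of the two tracks differ by at most $N$ along any loop. A violation of $s$ can then be guessed with $O(\log N)$ bits: keep this difference, choose a letter on one track, and count down to its partner on the other. Savitch's theorem gives the space bound.
\end{proof}

\subsection{Runs inside a component}

Let $Q$ be the set of states of $\Sc$. We define a graph $G$ with vertices $c=(p,U,V)$, where $p$ is a state of $\T$ and $U,V\subseteq Q$. Each transition of $\T$ from $p$ to $p'$ reading $a$ gives an edge from $(p,U,V)$ to $(p',U',V')$ whenever $U'$ is the set of $a$-successors of $U$ and $V$ is the set of $a$-predecessors of $V'$. The vertex $c$ is initial if $p$ is initial and $U$ is the set of initial states of $\Sc$. It is final if $p$ is final and $V$ is the set of final states of $\Sc$. We trim $G$. Its accepting paths correspond bijectively to the accepting runs of $\T$.

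Put $X(c)=U\cap V$. A \emph{lift} of a path $c_0\cdots c_t$ is a run $q_0\cdots q_t$ of $\Sc$ on the same input with $q_i\in X(c_i)$ for all $i$. Two facts follow directly from the definition.
\begin{itemize}
\item The lifts of an accepting path are exactly the accepting runs of $\Sc$ on its input.
\item For $q\in X(c)$, every path starting at $c$ has a lift starting in $q$, and every path ending at $c$ has a lift ending in $q$.
\end{itemize}
The \emph{cost} of a lift is the distance between its output and the output of $\T$ along the path. Thus $\rd(\T,\Sc)$ is the supremum, over the accepting paths of $G$, of the least cost of a lift. For lifts $\lambda,\lambda'$ we write $d(\lambda,\lambda')$ for the distance between their outputs.

The next lemma is the only place in this section where finite-valuedness is used.

\begin{lemma}\label{lem:nodiv}
Let $C$ be a component of $G$. There is a constant $K_0$ such that any two lifts of a path in $C$ that start in the same state are at distance at most $K_0$.
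\end{lemma}

\begin{proof}
Let $\Sc$ be $v$-valued and put $b=\ell|G|$. Let $\mu(K)$ be the supremum of the sizes of families of lifts of a common path in $C$ whose pairwise distances exceed $K$. Any path extends to an accepting path by at most $|G|$ edges on each side, and its lifts extend with it. If two extended lifts have the same output, the original lifts are within distance $4b$, by Proposition~\ref{prop:edit}(c). So $\mu(K)\le v$ for $K\ge4b$. As $\mu(K)$ is non-increasing, it has a constant value $\mu$ for all $K$ from some $K_0$ on.

Suppose that a path $\pi$ in $C$ starting at $c$ has lifts $\lambda_1,\lambda_2$ from a state $q$ with $d(\lambda_1,\lambda_2)>K_0$. Put $L=\ell|\pi|$. There is a path $\rho$ in $C$ with lifts $\nu_1,\dots,\nu_\mu$ whose pairwise distances exceed $2(K_0+2L)$. We may assume that $\rho$ ends at $c$, because we can start from a larger threshold, and appending at most $|G|$ edges changes distances by at most $2b$.

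Let $\nu$ be a lift of $\rho$ ending in $q$. At most one $\nu_j$ is within distance $K_0+2L$ of $\nu$, so assume that $\nu_2,\dots,\nu_\mu$ are not. Extend these along $\pi$ arbitrarily, and add the lifts $\nu\lambda_1$ and $\nu\lambda_2$. By Proposition~\ref{prop:edit}(b,c), we obtain $\mu+1$ lifts of $\rho\pi$ whose pairwise distances exceed $K_0$. This contradicts $\mu(K_0)=\mu$.
\end{proof}

For $c\in C$ and $q,q'\in X(c)$, write $q\approx q'$ if the distance between a lift from $q$ and a lift from $q'$ of a common path in $C$ starting at $c$ is bounded, independently of the path and the lifts. This relation is reflexive by Lemma~\ref{lem:nodiv}. It is symmetric, and it is transitive because every state has a lift of every path. We call its equivalence classes \emph{classes}, and we fix one constant $K$ that is a bound for all equivalent pairs at all vertices.

If $q\approx q'$ and an edge of $C$ lifts to $q\to r$ and $q'\to r'$, then $r\approx r'$ by Proposition~\ref{prop:edit}(c). So each edge of $C$ induces a map from the classes at its source to the classes at its target. The map is onto, because lifts extend backwards. Since $C$ is strongly connected, all its vertices have equally many classes. Hence \emph{every edge of $C$ induces a bijection on classes}.

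\subsection{Pruning runs}

We extend $G$ to a graph $H$ that records the surviving states of $\Sc$. Its vertices are the pairs $h=(c,Y)$ with $Y\subseteq X(c)$. An edge $c\to c'$ of $G$ reading $a$ gives an \emph{ordinary edge} $(c,Y)\to(c',Y')$, where $Y'$ is the set of $a$-successors of $Y$ in $X(c')$. A lift that starts in $Y$ therefore stays in the recorded sets. Loops and components of $H$ always refer to ordinary edges.

A state $q\in Y$ is \emph{bad} at $h$ if the lifts from $q$ of loops at $h$ have unbounded cost, and \emph{good} otherwise. These lifts are the accepting paths of a $2$-track graph of size $\poly(M)\,8^n$, whose vertices are pairs of a vertex of $H$ and a state. By Lemma~\ref{lem:two}, badness is decidable in polynomial space, and lifts of loops from good states cost at most some
\[
B=\poly(M)\,2^{O(n)}.
\]
Such a lift also ends in a good state, since otherwise it could be prolonged to lifts of unbounded cost. Two states of $Y$ in the same class are both good or both bad.

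\begin{lemma}\label{lem:pump}
For every vertex $h$ and every $R$, there is a loop at $h$ all of whose lifts from bad states cost more than $R$.
\end{lemma}

\begin{proof}
Let $h=(c,Y)$. The loops at $h$ permute the classes at $c$, and these permutations form a finite group. Let $\Lambda$ be the monoid of loops inducing the identity. Every loop extends to one in $\Lambda$ by appending one of finitely many fixed loops.

For a bad state $q$ and $\sigma\in\Lambda$, let $f_q(\sigma)$ be the least cost of a lift of $\sigma$ starting in the class of $q$. Every such lift costs at most $f_q(\sigma)+K$. Hence $f_q$ is unbounded on $\Lambda$. A lift of $\sigma\sigma'$ from this class consists of lifts of $\sigma$ and of $\sigma'$ from the same class, so Proposition~\ref{prop:edit}(c) gives
\[
f_q(\sigma\sigma')\ge|f_q(\sigma)-f_q(\sigma')|-K .
\]
We show, by induction on a set $Z$ of bad states, that there is a sequence $(\sigma_j)$ in $\Lambda$ along which $f_q$ tends to infinity for all $q\in Z$. For empty $Z$ any sequence will do. Let $r$ be a further bad state. If $f_r(\sigma_j)$ is unbounded, pass to a subsequence. Otherwise let $b$ bound it. Given any $R'$, choose $\sigma$ with $f_r(\sigma)>R'+b+K$. For large $j$, the loop $\sigma_j\sigma$ has $f_q>R'$ for every $q\in Z\cup\{r\}$. This completes the induction.
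\end{proof}

Whenever some state is bad at $(c,Y)$, add a \emph{pruning edge} from $(c,Y)$ to $(c,Y')$, where $Y'$ is the set of good states. The \emph{sources} of $H$ are the vertices $(c,X(c))$ with $c$ initial. Its \emph{targets} are the vertices $(c,\emptyset)$ with $c$ final.

\begin{lemma}\label{lem:reach}
If a target is reachable from a source, then $\rd(\T,\Sc)=\infty$. Otherwise $\rd(\T,\Sc)\le\poly(M)\,2^{O(n)}$.
\end{lemma}

\begin{proof}
Suppose that a path from a source to a target consists of ordinary paths $\pi_0,\dots,\pi_t$, separated by pruning edges leaving $h_1,\dots,h_t$. Fix $R$, and put $b=tB+2\ell\sum_i|\pi_i|$. Choose loops $\sigma_t,\dots,\sigma_1$, in this order, by Lemma~\ref{lem:pump}: all lifts of the loop $\sigma_j$ at $h_j$ from bad states should cost more than
\[
R+b+2\ell\,|\pi_j\sigma_{j+1}\cdots\sigma_t\pi_t| .
\]
The sequence $\pi_0\sigma_1\pi_1\cdots\sigma_t\pi_t$ projects to an accepting path of $G$. Consider any lift of it. If it entered every $\sigma_j$ in a good state, it would leave each of them in a good state and stay in the recorded sets. This is impossible, as the last set is empty. Let $\sigma_j$ be the first loop that it enters in a bad state. The part before $\sigma_j$ costs at most $b$, so the whole lift costs more than $R$ by Proposition~\ref{prop:edit}(c). As $R$ was arbitrary, $\rd(\T,\Sc)=\infty$.

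Now suppose that no target is reachable, and let $\pi$ be an accepting path of $G$. Follow $\pi$ in $H$ from its source, taking a pruning edge whenever one is available. The last recorded set is nonempty. Walking backwards, we find a lift $\lambda$ of $\pi$ that stays in the recorded sets.

While $\pi$ remains in one component of $G$, an ordinary edge preserves the number of classes that meet the recorded set, because it induces a bijection on classes. A pruning edge decreases this number. So at most $n|G|$ pruning edges are taken in total. The path in $H$ thus splits into at most $(n|G|+1)|H|$ pieces, each inside a component of $H$, joined by single edges. A nonempty piece starts at a vertex with no bad state, and extends to a loop by at most $|H|$ edges. Along it, $\lambda$ costs at most $B+2\ell|H|$. Summing over the pieces and the joining edges gives the bound.
\end{proof}

Vertices of $H$ have polynomial-size descriptions. Membership in the trimmed graph $G$ and the existence of an edge of $H$ are decidable in polynomial space, and hence so is reachability in $H$. Lemma~\ref{lem:reach} now gives Theorem~\ref{th:fin}.

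\section{Deciding \boldmath$k$-finiteness of relative distance}

A \emph{witness} is a pair $(w,y)$ with $y\in\T(w)$ and $d(y,z)>k$ for all $z\in\Sc(w)$. A witness exists if and only if $\rd(\T,\Sc)>k$. To prove Theorem~\ref{th:thr}, we bound the length of a shortest witness and show how to check one without storing it.

\subsection{Certificates for large distance}

\begin{lemma}\label{lem:cert}
Let $d(y,z)>k$ and $\bigl||y|-|z|\bigr|\le k$. There are factorisations
\[
y=y_0u_1y_1\cdots u_ry_r,\qquad z=z_0w_1z_1\cdots w_rz_r
\]
into \emph{blocks} $y_j,z_j$ and \emph{gaps} $u_j,w_j$ with the following properties. Corresponding gaps occupy the same positions. The blocks have total length $O((k+1)^3)$, and they are nonempty if $r\ge1$. If each pair $(u_j,w_j)$ is replaced by an arbitrary pair $(u'_j,w'_j)$ with $|u'_j|=|w'_j|$, the resulting words $y',z'$ satisfy $d(y',z')>k$.
\end{lemma}

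\begin{proof}
Let $t=\min(|y|,|z|)$. For $k\le i\le t-k$ and $|\delta|\le k$, put
\[
f(i,\delta)=\min\{k+1,\ d(y[1..i],z[1..i+\delta])\}.
\]
By Proposition~\ref{prop:edit}(b), $f$ is non-decreasing in $i$. So there are at most $(2k+1)(k+1)$ \emph{jumps}, that is, indices $i$ with $f(i,\delta)\ne f(i-1,\delta)$ for some $\delta$. Let the blocks occupy the positions within $4k+1$ of a jump, of $0$ or of $t$. Each gap is then preceded and followed by a \emph{margin} of $4k+1$ block positions. The margins are disjoint, and there is no jump in a gap or in a margin.

Suppose that $d(y',z')\le k$. By Proposition~\ref{prop:edit}(d), one of the $2k+1$ middle letters of each margin of $y'$ is untouched, and its partner lies in the same margin of $z'$. Cut $y'$ and $z'$ after these letters. Then $d(y',z')$ is the sum of the distances between corresponding pieces. Make the same cuts in the margins of $y$ and $z$. Each cut is given by positions $i$ in $y$ and $i+\delta$ in $z$ with $|\delta|\le k$.

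We claim that at each cut, $d(y[1..i],z[1..i+\delta])$ is at most the sum of the distances between the pieces of $y'$ and $z'$ before that cut. Pieces inside a block are the same in $(y,z)$ and in $(y',z')$, so across them the claim propagates by subadditivity. Now consider the pieces that span a gap, between cuts $(i,\delta)$ and $(i',\delta')$. In $y'$ and $z'$ their lengths differ by $|\delta-\delta'|$, so their distance is at least this number. As there is no jump between the two cuts,
\[
f(i',\delta')=f(i,\delta')\le f(i,\delta)+|\delta-\delta'|\le k .
\]
So the truncation in $f$ has no effect, and the claim propagates here too. Adding the last pieces gives $d(y,z)\le k$, a contradiction.
\end{proof}

\subsection{Short witnesses}

We first shorten paths in a graph whose tracks list all the outputs to be compared. We use the Steinitz lemma~\cite{GS80}: a zero-sum family of vectors in $[-N,N]^e$ can be ordered so that all its partial sums lie in $[-eN,eN]^e$. In a minimal nonempty zero-sum family of integer vectors these sums are distinct, so such a family has at most $(2eN+1)^e$ members.

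\begin{lemma}\label{lem:shorten}
Suppose that an $(m+1)$-track graph of size $N$, with $m\ge1$, has an accepting path emitting $(y_0,\dots,y_m)$ with $d(y_0,y_i)>k$ for all $i\ge1$. Then it has such a path of length at most $(Nm(k+2))^{O(m^2)}$.
\end{lemma}

\begin{proof}
Subdivide the graph and let $\pi$ be such a path. For any path, let $\lag_i$ be the number of letters it emits on track $i$ minus the number it emits on track $0$. Fix a number $p=O(m(k+1)^3)$ that exceeds $m$ plus the total length of the blocks in any $m$ applications of Lemma~\ref{lem:cert}, and put
\[
Z=N(2(m+1)N+1)^{m+1},\qquad \Gamma=5p(m+1)N^2Z .
\]

\emph{Tight and loose tracks.} For each $i\ge 1$, take the maximum of $|\lag_i|$ over the prefixes of $\pi$. These $m$ maxima miss one of the intervals $(\Gamma^j,\Gamma^{j+1}]$ with $0\le j\le m$. Put $R=\Gamma^j$. Track $i$ is \emph{tight} if its maximum is at most $R$. Otherwise the maximum exceeds $\Gamma R$, and the track is \emph{loose}.

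For each tight $i$ with $|\lag_i(\pi)|\le k$, apply Lemma~\ref{lem:cert} to $(y_0,y_i)$ and \emph{protect} the edges of $\pi$ that emit letters of the blocks. For each loose $i$, protect the last edge of one prefix with $|\lag_i|>\Gamma R$. The protected edges cut $\pi$ into at most $p$ \emph{stretches}. A stretch is \emph{short} if it emits at most $2R$ letters on track $0$.

To each stretch $\gamma$ we attach an additive map $\Phi$ from paths to $\mathbb Z^e$, with $e\le m+1$. It lists the lags of the tight tracks and, if $\gamma$ is short, also the length of track $0$. The entries of $\Phi(\gamma)$ are at most $2R$ in absolute value.

\emph{Stretches may be replaced.} Replace each stretch by any path with the same endpoints and the same value of its map $\Phi$. We claim that every tight track $i$ remains at distance more than $k$ from track $0$. The value of $\lag_i$ is unchanged at each protected edge and at the end. This settles the case $|\lag_i(\pi)|>k$.

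In the other case, note that a stretch that emits nothing on track $0$, or nothing on track $i$, is short. Its replacement emits nothing on that track either. So on both tracks the blocks remain factors, in the same order, with the first block a prefix and the last a suffix. Next, between the edges that emit the first letters of two corresponding blocks, $\pi$ emits at most $R$ letters on track $0$. The stretches in between are short, so their lengths on both tracks are preserved. Since the lag at the earlier edge is also preserved, the two blocks still start at equal positions. Lemma~\ref{lem:cert} proves the claim.

\emph{Shortening a stretch.} Delete simple cycles from $\gamma$, keeping the first occurrence of each vertex, until a path $\gamma_0$ with at most $N^2$ edges remains. It visits the same vertices as $\gamma$, so any number of copies of the deleted cycles can be inserted into it. The $\Phi$-values of these cycles lie in $[-N,N]^e$ and sum to a vector $b$ with $\|b\|_1\le(m+1)(2R+N^2)$.

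Add $\|b\|_1$ signed unit vectors that sum to $-b$, and partition the resulting family into minimal zero-sum families. The cycles in one such family have total length at most $Z$. Reinsert into $\gamma_0$ the cycles of every family that contains an added vector, and call the result $\gamma^\circ$. Call the other families \emph{bundles}. Bundles have $\Phi$-value zero, so $\Phi(\gamma^\circ)=\Phi(\gamma)$, and
\[
|\gamma^\circ|\le N^2+\|b\|_1Z\le4(m+1)N^2ZR .
\]
Replacing each stretch $\gamma$ by $\gamma^\circ$ gives a path $\pi^\circ$ of length at most $\Gamma R$.

\emph{Restoring the loose tracks.} For each loose $i$, some bundle $\beta_i$ has nonzero $\lag_i$. Otherwise $\lag_i$ would be unchanged at all protected edges, and a prefix of $\pi^\circ$ would have $|\lag_i|>\Gamma R\ge|\pi^\circ|$. Insert $t_i$ copies of $\beta_i$ into its stretch, for each loose $i$. This preserves every $\Phi$-value. The final value of $\lag_i$ is an affine function of the numbers $t_j$, with a nonzero coefficient of $t_i$.

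Choose the $t_j$ uniformly and independently from $\{0,\dots,m(2k+1)\}$. For each loose $i$, the probability that $|\lag_i|\le k$ is less than $1/m$. So some choice gives $|\lag_i|>k$ for all loose $i$. The resulting path has the required property, and its length is at most $\Gamma^{m+1}+m^2(2k+1)Z$.
\end{proof}

We now need a graph whose tracks list the outputs of a $v$-valued transducer $\Sc$. The logarithm of its size must be polynomial in $v$ as well as in $M$, because $v$ may itself be exponential.

The \emph{delay} of two runs $\rho,\rho'$ is the element $\out(\rho)^{-1}\out(\rho')$ of the free group over the output alphabet. Given a set $D$ of delays, two initial runs on the same input are \emph{twins} if they end in the same state, they have the same output, and the delay of any two of their prefixes of equal length lies in $D$.

\begin{lemma}\label{lem:delay}
There is a set $D$ of size $2^{\poly(n,v)}$, containing $1$ and closed under inverses, such that any $v+1$ initial runs of $\Sc$ on the same input that end in the same state include two twins.
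\end{lemma}

\begin{proof}
Let $E$ be the set of pairs $i<j$ in $\{0,\dots,v\}$, and let $r=|E|$. A \emph{pattern} is a partial map $\varphi$ from $E$ to the free group. It is \emph{feasible} at a tuple $\bar q\in Q^{v+1}$ if, for every map $\psi$ from $E$ to the free group, there are $v+1$ initial runs on a common input, ending in $\bar q$, whose delays $\delta_e$ satisfy
\[
\delta_e=\varphi(e)\ \text{ for }e\in\dom\varphi,\qquad \delta_e\ne\psi(e)\ \text{ for }e\notin\dom\varphi .
\]
A feasible pattern is \emph{minimal} if no proper restriction of it is feasible at $\bar q$.

At most $r!\,r^r$ minimal patterns at $\bar q$ have a given domain. Otherwise, regarding patterns as sets of size at most $r$, the sunflower lemma~\cite{ER60} gives $r+1$ of them whose pairwise intersections all equal one proper restriction $\kappa$. Outside $\dom\kappa$ their values are pairwise distinct. Given $\psi$, each pair $e\notin\dom\kappa$ therefore has $\varphi(e)=\psi(e)$ for at most one of these patterns. So one of them differs from $\psi$ at every pair of its domain outside $\dom\kappa$. The runs that this pattern provides for $\psi$ also serve for $\kappa$. Thus $\kappa$ is feasible, contradicting minimality.

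Let $D$ consist of $1$, the values of all minimal patterns at all tuples, and their inverses. Then $|D|\le1+2r\,n^{v+1}2^r r!\,r^r$.

Follow the given $v+1$ runs, maintaining a minimal pattern that agrees with their current delays. Initially the total pattern with all values $1$ is feasible, and we restrict it to a minimal one. A step with outputs $x_0,\dots,x_v$ acts on the delay of the pair $(i,j)$ by the bijection $\delta\mapsto x_i^{-1}\delta x_j$. It therefore turns a feasible pattern into a feasible pattern, which we again restrict to a minimal one. The domain can only shrink.

Suppose that the last pattern does not take the value $1$. Feasibility with $\psi\equiv1$ then gives $v+1$ runs on one input that reach a common state with distinct outputs. This is impossible, since $\Sc$ is trim and $v$-valued. So some pair has the value $1$. That pair was in the domain throughout, so its two runs are twins.
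\end{proof}

\begin{lemma}\label{lem:witness}
If a witness exists, there is one with $|w|\le2^{\poly(M,v,\log(k+2))}$.
\end{lemma}

\begin{proof}
If some word is in the domain of $\T$ but not in that of $\Sc$, the subset construction gives one of length at most $|\T|2^n$. Assume that there is none, and put $m=vn$.

For each input $u$ we define a list $L(u)$ of initial runs of $\Sc$ on $u$. The list $L(\varepsilon)$ holds the empty runs at the initial states. To obtain $L(ua)$, extend the runs of $L(u)$ by all transitions on $a$, in a fixed order, and discard each run that is a twin of an earlier retained one. By induction, every initial run on $u$ has the same last state and the same output as some run in $L(u)$. By Lemma~\ref{lem:delay}, the list has at most $m$ entries.

The \emph{summary} of $L(u)$ records the last state of each entry. For each pair of entries it also records their delay, provided that the delays of all their prefixes of equal length lie in $D$; otherwise it records $\bot$. There are at most $(n+1)^m(|D|+1)^{m^2}$ summaries. The summary of $L(u)$ and the letter $a$ determine the summary of $L(ua)$, as well as the parent and the last transition of each of its entries.

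Build an $(m+1)$-track graph whose vertices consist of a state of $\T$, a summary, and $m$ pointers to entries of the list. An edge follows a transition of $\T$, updates the summary, and moves each pointer to a child of its entry. Track $0$ emits the output of $\T$, and track $i$ emits the output along pointer $i$. A vertex is initial if its state is initial and its summary is that of $L(\varepsilon)$. It is final if its state is final and the set of entries pointed to is exactly the set of entries that end in final states.

An accepting path on input $w$ emits some $y\in\T(w)$ on track $0$, and the set of words on its other tracks is exactly $\Sc(w)$. Every pair $(w,y)$ with $y\in\T(w)$ arises in this way. The graph has size $2^{\poly(M,v)}$, so Lemma~\ref{lem:shorten} gives the bound.
\end{proof}

\subsection{The algorithms}

Neither algorithm needs the set $D$ or the graph above; both use only the bound of Lemma~\ref{lem:witness}. Since $\Sc$ is trim and $v$-valued, its initial runs on a given input yield at most $vn$ distinct pairs of a last state and an output.

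\begin{proof}[Proof of Theorem~\ref{th:thr}]
For the time bound, guess an accepting run of $\T$ within the length bound. Compute $\Sc(w)$ by maintaining these at most $vn$ pairs, and compute the distances.

For the space bound, first guess a set $J$ of $O(v(k+1)^3)$ output positions. They are written in binary, with $\poly(M,v,\log(k+2))$ bits each. The \emph{sketch} of a word consists of its length and its letters at the positions in $J$. Guess an accepting run of $\T$ within the length bound, one transition at a time. Maintain the sketch of its output, and the set of pairs formed by the last state and the sketch of the output of an initial run of $\Sc$. This set has at most $vn$ elements. At the end, accept if, for each pair with a final state, no two words having its sketch and the sketch of the output of $\T$ are within distance $k$.

If the algorithm accepts, it has found a witness. Conversely, take a short witness $(w,y)$. Let $J$ contain the block positions from Lemma~\ref{lem:cert} for each $z\in\Sc(w)$ with $\bigl||y|-|z|\bigr|\le k$. The other outputs are excluded by their lengths, so the algorithm accepts.

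It remains to carry out the last test. By Proposition~\ref{prop:edit}(d), two words are within distance $k$ if and only if they have the forms $u_0a_1u_1\cdots a_tu_t$ and $u_0b_1u_1\cdots b_tu_t$, where $t\le k$, the words $a_j,b_j$ have length at most $2k$, and $\sum_jd(a_j,b_j)\le k$. Enumerate the words $a_j,b_j$ and the lengths $|u_j|$ in binary. Check the total lengths and the recorded letters inside the $a_j$ and $b_j$. Also check that the two sketches never prescribe different letters at the same place of some $u_j$. All this takes space $\poly(M,v,k)$, and Savitch's theorem removes the nondeterminism.
\end{proof}

\section{Lower bounds}

We prove Theorem~\ref{th:low}. All the reductions use one construction. Let $f$ be a total sequential function, let $\Sc_0$ be a finite-valued transducer, and let $W$ be the intersection of the languages of deterministic automata $\A_1,\dots,\A_t$. Let $\Sc$ be the union of $\Sc_0$ and of the restrictions of $f$ to the complements of the $L(\A_j)$, and let $\T=\Sc\cup f$. Outside $W$ the two transducers agree, and on $W$ we have $\Sc(w)=\Sc_0(w)$. Hence
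\begin{equation}\label{eq:red}
d(\T,\Sc)=\sup_{w\in W}\ \inf_{z\in\Sc_0(w)}d(f(w),z).
\end{equation}
Both transducers are finite-valued and have polynomial size. If $\Sc_0$ is a sequential function $g$, they are $2$-valued and multi-sequential.

\paragraph{Finiteness and large values.}
Take $f(w)=a^{|w|}$ and $g(w)=\varepsilon$, so that~\eqref{eq:red} is the supremum of the lengths of the words in $W$. Emptiness of an intersection of deterministic automata is \PSPACE-complete~\cite{Kozen77}. Append $\#^*$ to each of the given languages, for a new letter $\#$. The distance is then $0$ if the intersection is empty and $\infty$ otherwise. This proves item~1.

For item~2, use the alphabet $\{1,\dots,n\}$, and let the three-state automaton $\A_j$ check that any two occurrences of $j$ are separated by a larger letter. The letter $n$ occurs at most once in a word of $W$, and induction on $n$ shows that the longest such word has length $2^n-1$.

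\paragraph{Trees and tilings.}
A \emph{tree} of height $0$ is a \emph{leaf}, which is a word from a prescribed regular language without the separators $\#_j$. A tree of height $j$ is a word $u\,\#_j\,u'$, where $u,u'$ are trees of height $j-1$. The trees of height $h$ are defined by $h+1$ deterministic automata of polynomial size. One checks the leaves. For each $j\le h$, another checks that every maximal factor without separators of index above $j$ contains exactly one $\#_j$.

We use two standard problems on Wang tiles, with $n\ge1$ in unary (see~\cite{vEB97}). Tiling the $2^n\times2^n$ square with a prescribed top left tile is \NEXP-complete. Tiling a rectangle of width $2^n$ and arbitrary height, with prescribed top left and bottom right tiles, is \EXPSPACE-complete.

\paragraph{A binary threshold.}
Consider a square tiling instance with $q\ge2$ colours. Put $t=2^n(2^n-1)$, and let $L=2^a$ be the least power of two with $L\ge2qt$. The words of $W$ are trees of height $a+2n$. Their subtrees of height $a$ are the \emph{cells}, and their subtrees of height $a+n$ are the \emph{rows}. Every leaf is the letter $\$$, preceded by a tile if it is the first leaf of its cell. Each tile carries flags saying whether it lies in the first or the last row. The automata check this format, the flags, the corner and the horizontal constraints.

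For a colour $c$, let $h(c)$ list the other $q-1$ colours. For each cell outside the last row, $f$ outputs its bottom colour and copies its $L$ letters $\$$. For each cell outside the first row, $g$ outputs $h(c)$, where $c$ is its top colour, and copies its letters $\$$. On a word of $W$ the outputs are
\[
y=s_1\$^L\cdots s_t\$^L,\qquad z=h(c_1)\$^L\cdots h(c_t)\$^L ,
\]
and the word encodes a tiling if and only if $s_j=c_j$ for all $j$. Put $\kappa=q$ for $d_{lcs}$, and $\kappa=q-1$ for $d_l$ and $d_{dl}$. We always have $d(s,h(c))\le\kappa$, and $d(s,h(c))\le q-2<\kappa$ if $s\ne c$. So $d(y,z)<\kappa t$ if the word does not encode a tiling.

Now let $s_j=c_j$ for all $j$, and suppose that fewer than $\kappa t\le qt$ edits transform $y$ into $z$. For $j'\ne j$, the position of $s_j$ in $y$ is at least $L+1-t(q-2)>qt$ away from every position of $h(c_{j'})$ in $z$, so $s_j$ cannot move there. Moreover, $s_j$ does not occur in $h(c_j)$. Hence each of the $(q-1)t$ colour letters of $z$ is produced by an insertion or a substitution. For $d_{lcs}$, the $t$ colour letters of $y$ must also be deleted. This takes at least $\kappa t$ edits, a contradiction.

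By~\eqref{eq:red}, $d(\T,\Sc)\le\kappa t-1$ if and only if there is no tiling. This proves item~3.

\paragraph{Unrestricted valuedness.}
Consider a rectangle tiling instance, and let $x_j$ be the $n$-bit expansion of $j$, for $0\le j<2^n$. A \emph{row} is now a tree of height $n$ whose $j$-th leaf is a tile followed by $x_jx_j$. Polynomially many small automata can check these addresses: the bit of weight $2^{i-1}$ is $1$ exactly when, in the current row, the last preceding separator of index at least $i$ exists and is $\#_i$. Let $W$ consist of the words
\[
R_0\diamond R_1\,;\,R_2\,;\,\cdots\,;\,R_h\diamond R_{h+1}
\]
in which all $R_i$ are rows, and $R_1,\dots,R_h$ satisfy the corner and horizontal constraints. The rows $R_0$ and $R_{h+1}$ are auxiliary. The function $f$ copies the bits before the first $\diamond$, so $f(w)=x_0^2x_1^2\cdots x_{2^n-1}^2$ on $W$.

The transducer $\Sc_0$ works in three phases, and rejects if it meets a $\diamond$ other than as described.
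\begin{enumerate}
\item For $i=n,\dots,1$, it either does nothing or advances past the next $\#_i$, copying the bits it reads. It then advances silently past the first $\diamond$.
\item It advances silently to some tile $\theta$ and copies the next $n$ bits. Passing exactly one semicolon, it advances silently to some tile that cannot be placed below $\theta$, and copies the next $n$ bits. It then advances silently past the second $\diamond$.
\item For $i=n,\dots,1$, it either does nothing or advances silently past the next $\#_i$. It then skips the $2n+1$ letters of a leaf and copies all the remaining bits.
\end{enumerate}
Moves that read nothing also write nothing, so they can be eliminated, and $\Sc_0$ has polynomial size. On every input, the first and third phases each allow at most $2^n$ outputs, and the second allows at most $4^n$. So $\Sc_0$ is finite-valued.

On $w\in W$, the first and third phases select arbitrary leaves $j$ and $j'$ by binary search. The outputs are therefore the words
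\[
x_0^2\cdots x_{j-1}^2\;x_\alpha x_\beta\;x_{j'+1}^2\cdots x_{2^n-1}^2,
\]
where, in two consecutive rows among $R_1,\dots,R_h$, the lower tile in column $\beta$ cannot be placed below the upper tile in column $\alpha$. Such a word equals $f(w)$ if and only if $j=j'$, by comparing lengths, and $\alpha=\beta=j$. Thus $f(w)\in\Sc_0(w)$ exactly when $w$ violates a vertical constraint. By~\eqref{eq:red}, the distance is $0$ if and only if there is no tiling. This completes the proof of Theorem~\ref{th:low}.

\section{Discussion and conclusion}

We have given matching upper and lower bounds for the finiteness and threshold problems of the edit distance of finite-valued transducers. For the input format of~\cite{MS26}, the $3$-\EXPSPACE\ procedure is replaced by polynomially many \NEXP\ queries, and the threshold problem is \coNEXP-complete. The table separates two causes of hardness. A binary threshold lets the edit distance test an exponentially long equality, even when there are only two outputs. Exponential valuedness makes the threshold problem \EXPSPACE-hard already at $k=0$, where edit operations play no role. Neither affects the complexity of finiteness.

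Our proofs use insertions and deletions to compare factors of different lengths, so they do not cover the Hamming distance. The lower bounds use alphabets that grow with the instance, and we have not determined the constant in the exponent of the bound $2^{\Theta(n)}$. It would also be interesting to know how well a finite distance can be approximated in polynomial space.

\end{document}
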